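\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbf E}
\newcommand{\XX}{\mathbb X}
\newcommand{\GG}{\mathbb G}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\hM}{\widehat M_n}
\newcommand{\ra}{\mathfrak a}
\newcommand{\rb}{\mathfrak b}
\newcommand{\rc}{\mathfrak c}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{An Elementary Proof of the Pointwise Oracle Inequality for the Marginal Density of a Weakly Dependent Process}
\author{Claude}
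\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertin and Klutchnikoff proved a pointwise oracle inequality for a kernel estimator of the marginal density of a weakly dependent process, with a bandwidth of Goldenshluger--Lepski type. Their proof rests on a Bernstein inequality obtained by the method of cumulants. We give a short, self-contained proof for the same estimator under the same assumptions. For each bandwidth $h$, one moment of order about $2q|\log h|$ is bounded by counting clusters of indices, where $q>0$ is the exponent of the risk. This bound controls both the estimator and its random penalty. The adaptive rate over H\"older balls follows.
\end{abstract}

\section{Introduction}

Suppose that we observe $n$ consecutive terms $X_1,\dots,X_n$ of a weakly dependent real sequence $\XX=(X_i)_{i\in\Z}$, all of whose terms have the same density $f$. A point $x_0\in\R$ and an exponent $q>0$ are fixed throughout, and an estimator $\tilde f$ is judged by the risk
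\[
R_q(\tilde f,f)=\big(\E|\tilde f(x_0)-f(x_0)|^q\big)^{1/q}.
\]

For independent data, adaptation to an unknown regularity $s$ costs a logarithmic factor in this risk, and the resulting rate is $(n^{-1}\log n)^{s/(2s+1)}$ \citep[see][]{L90,B00}. For weakly dependent data, \citet{GW10} treated integrated risks by wavelet thresholding. The pointwise problem was solved by \citet{BK}, who proved an oracle inequality for a fully explicit version of the selection rule of \citet{GL11}.

The explicit penalty is what makes their theorem delicate. It does not involve the dependence parameters, so a deviation bound with an unspecified constant in front of the variance is not enough. \citet{BK} use the Bernstein inequality of \citet{DN07}, whose proof goes through cumulants of all orders and a lemma of \citet{BR80}. They also need a moment inequality adapted from \citet{DL01}, a summation lemma from \citet{GW10}, an integration of the tail bound, and a separate study of the event on which the empirical variance is inaccurate. We know of no other proof of the theorem. The recent extensions to regression by \citet{BFP25,BFP26} use the same Bernstein inequality.

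Our purpose is to prove the theorem without any of these tools. The starting point is that dependence is negligible at distances beyond a power of $\log n$, whereas $nh$ exceeds every power of $\log n$ for the bandwidths considered. We expand a moment of the centered kernel sum and cut each tuple of indices into clusters at its large gaps. Clusters of size one contribute zero, those of size two give the variance, and a crude count suffices for all the others. A single moment for each bandwidth then yields the oracle inequality. No result on dependent variables and no concentration inequality is quoted.

Several ingredients are borrowed. Cutting a mixed moment at a gap is a classical device \citep[see][]{DL99}. The decomposition into clusters and their count appear in \citet{FK22}, who prove a central limit theorem from moments of fixed order. Here the order grows with $n$, and we keep the Gaussian constant by summing over the decompositions with the exponential formula \citep[Section~5.1]{S99}. The deterministic comparison in Step~1 is the usual Goldenshluger--Lepski argument. This comparison and the separation of short and long lags in the variance are both used by \citet{BK}.

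Sections~\ref{sec:model} and~\ref{sec:procedure} recall the assumptions and the estimator. The theorems are stated in Section~\ref{sec:results}. Section~\ref{sec:proofs} derives them from two lemmas, which are proved in the appendix. References to the text of \citet{BK} are to its arXiv version of April 2016.

\section{Model}\label{sec:model}

The $X_i$ are identically distributed, but $\XX$ need not be stationary. For $n\ge3$, put $h^*=(\log n)^{-1/q}$ and $V_n=[x_0-h^*,x_0+h^*]$.

\subsection{Assumptions}

Below, $\fB$, $\fC$, $\ra$, $\rb$ and $\rc$ are positive constants.

\begin{assumption}\label{ass:f}
$f(x)\le\fB$ for every $x\in V_n$.
\end{assumption}

Let $\GG_u$ be the set of bounded functions $g:\R^u\to\R$ supported in $V_n^u$ whose Lipschitz constant $\Lip(g)$ for the $\ell^1$ distance is finite. For $g\in\GG_u$ and $\tilde g\in\GG_{u'}$, let $\Psi(g,\tilde g)$ be the larger of $4\|g\|_\infty\|\tilde g\|_\infty$ and
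\[
u\|\tilde g\|_\infty\Lip(g)+u'\|g\|_\infty\Lip(\tilde g)+uu'\Lip(g)\Lip(\tilde g).
\]

\begin{assumption}\label{ass:rho}
For all integers $u,u',d\ge1$, all $g\in\GG_u$ and $\tilde g\in\GG_{u'}$, and all $i\in\Z^u$ and $j\in\Z^{u'}$ with $\min(j)-\max(i)\ge d$,
\[
\big|\Cov\big(g(X_{i_1},\dots,X_{i_u}),\tilde g(X_{j_1},\dots,X_{j_{u'}})\big)\big|
\le\Psi(g,\tilde g)\,\rc\, e^{-\ra d^\rb}.
\]
\end{assumption}

\begin{assumption}\label{ass:cov}
$|\E\, g(X_i)\tilde g(X_j)|\le\fC\int|g|\int|\tilde g|$ for all $g,\tilde g\in\GG_1$ and $i\ne j$.
\end{assumption}

\subsection{Comments}

These are Assumptions~1--3 of \citet{BK}. The supremum norms are written there over $[-1,1]^u$. We take them over $\R^u$, which can only weaken Assumption~\ref{ass:rho}. That assumption covers strongly mixing and $\lambda$-dependent sequences whose coefficients are at most $\rc e^{-\ra d^\rb}$. Assumption~\ref{ass:cov} holds, for instance, if the pairs $(X_i,X_j)$, $i\neq j$, have densities uniformly bounded on $V_n^2$.

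\section{Estimation procedure}\label{sec:procedure}

The estimator is that of \citet{BK}, with the same grid and the same constants.

\subsection{Kernel density estimators}

\begin{assumption}\label{ass:k1}
$K:\R\to\R$ is Lipschitz, vanishes outside $[-1,1]$ and has integral $1$.
\end{assumption}

\begin{assumption}\label{ass:k2}
For some $m\in\N$, $\int x^kK(x)\,dx=0$ whenever $1\le k\le m$.
\end{assumption}

Put $h_*=n^{-1}e^{\sqrt{\log n}}$ and $\Hn=\{2^{-k}:k\in\N\}\cap[h_*,h^*]$. The procedure is defined when this set is nonempty, which we always suppose. With $K_h=h^{-1}K(\cdot/h)$, the candidate estimators of $f(x_0)$ are
\[
\hat f_h=\frac1n\sum_{i=1}^nK_h(x_0-X_i),\qquad h\in\Hn.
\]

\subsection{Bandwidth selection}

Let $\delta_n=(\log n)^{-1/2}$ and $\{y\}_+=\max(y,0)$. For $h\in\Hn$, set
\begin{align*}
\hM(h)&=\Bigg[2q|\log h|\Bigg(\frac1{n^2}\sum_{i=1}^nK_h^2(x_0-X_i)+\frac{\delta_n}{nh}\Bigg)\Bigg]^{1/2},\\
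A(h)&=\max_{\eta\in\Hn}\big\{|\hat f_{h\vee\eta}-\hat f_\eta|-\hM(\eta)-\hM(h\vee\eta)\big\}_+.
\end{align*}
The bandwidth $\hat h$ minimizes $Q(h)=A(h)+\hM(h)$ over $\Hn$, and $\hat f(x_0)=\hat f_{\hat h}$.

\section{Results}\label{sec:results}

Both theorems are due to \citet{BK}. The first is the oracle inequality, in which the bias is measured by
\[
B(h)=\max_{\eta\in\Hn,\ \eta\le h}|K_\eta\star f(x_0)-f(x_0)|.
\]

\begin{theorem}\label{thm:1}
If Assumptions~\ref{ass:f}--\ref{ass:k1} hold, then
\begin{equation}\label{eq:oracle}
R_q^q(\hat f,f)\le C_1^*\min_{h\in\Hn}\bigg\{B(h)^q+\bigg(\frac{|\log h|}{nh}\bigg)^{q/2}\bigg\},
\end{equation}
with $C_1^*$ determined by $\ra,\rb,\rc,\fB,\fC,K$ and the fixed exponent $q$.
\end{theorem}

The second gives the adaptive rate. For $s>0$, let $m_s$ be the largest integer strictly less than $s$.

\begin{theorem}\label{thm:2}
Let Assumptions~\ref{ass:f}--\ref{ass:k2} hold, and let $s,\fL>0$ with $m_s\le m$. If $f$ has $m_s$ derivatives and $|f^{(m_s)}(x)-f^{(m_s)}(y)|\le\fL|x-y|^{s-m_s}$ for all $x,y$, then
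\[
R_q(\hat f,f)\le C_2^*\bigg(\frac{\log n}{n}\bigg)^{s/(2s+1)},
\]
with $C_2^*$ determined by $\ra,\rb,\rc,\fB,\fC,K,q,s$ and $\fL$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The original statement does not list $q$ among the parameters of $C_1^*$, although the constants in its proof depend on $q$. This dependence is necessary. Take $n=100$ independent observations, uniform on $[x_0-2,x_0+2]$. With probability $2^{-100}$ none lies within distance $1$ of $x_0$, so $R_q^q(\hat f,f)\ge2^{-100}4^{-q}$. For $q\ge3$, the choice $h=1/2$ shows that the minimum in \eqref{eq:oracle} is at most $8^{-q}$.
\item The proof of Lemma~2 of \citet{BK} uses $h^*\le1/\log n$, which requires $q\le1$. The last term in \eqref{eq:v} below takes care of the bandwidths larger than $1/\log n$, so that every $q>0$ is covered.
\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Basic notation}

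Assumptions~\ref{ass:f}--\ref{ass:k1} are in force. The letter $C$ denotes constants that depend only on $\ra,\rb,\rc,\fB,\fC,K,q$. The $o(1)$ terms, as $n\to\infty$, and the meaning of ``$n$ large'' depend only on the same parameters. In particular, they are uniform in $h\in\Hn$. For a random variable $Z$, we write $\|Z\|_p=(\E|Z|^p)^{1/p}$.

To each $h\in\Hn$ we attach $L=|\log h|\ge\log2$ and the even integer $p=2\lfloor qL\rfloor$. Since $1/n\le h\le h^*$,
\begin{equation}\label{eq:p}
2\log\log n-2\le 2qL-2\le p\le2qL\le2q\log n.
\end{equation}
For $\varphi\in\{K,K^2\}$, let $g_\varphi(x)=\varphi((x_0-x)/h)$ and
\begin{equation}\label{eq:v}
S_\varphi=\sum_{i=1}^n\big(g_\varphi(X_i)-\E g_\varphi(X_1)\big),\qquad
v_\varphi=n\E g_\varphi^2(X_1)+nh\delta_n+\frac{nh^2}{2qLh^*}.
\end{equation}
The dependence on $h$ is left implicit. By Assumption~\ref{ass:f},
\begin{equation}\label{eq:vsize}
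nh\delta_n\le v_\varphi\le Cnh.
\end{equation}

\subsection{Auxiliary results}

The first lemma is the counting argument.

\begin{lemma}\label{lem:count}
Let $Y_1,\dots,Y_n$ be centered and identically distributed, with $|Y_i|\le1$. Let $p\ge2$ and $r\ge1$ be integers, and let $v\ge4p^3r^4$ and $\varepsilon\ge0$. Suppose that
\begin{enumerate}
\item[(i)] $|\Cov(Y_{i_1}\cdots Y_{i_u},\,Y_{i_{u+1}}\cdots Y_{i_k})|\le\varepsilon$ whenever $1\le u<k\le p$, $i_1\le\dots\le i_k$ and $i_{u+1}-i_u\ge r$;
\item[(ii)] $\sum_{i,j=1}^n|\E Y_iY_j|\le v$.
\end{enumerate}
Then
\[
\E(Y_1+\dots+Y_n)^p\le e\,p!\,(ev/p)^{p/2}+pn^p\varepsilon.
\]
\end{lemma}

The second applies it to the kernel sums. The constant $e^{-1/2}$ is the one that a centered Gaussian variable of variance $v_\varphi$ would give.

\begin{lemma}\label{lem:kernel}
For $h\in\Hn$, $p=2\lfloor qL\rfloor$ and $\varphi\in\{K,K^2\}$,
\[
\|S_\varphi\|_p\le\big(e^{-1/2}+o(1)\big)\sqrt{p\,v_\varphi}.
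\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:1}}

We always have $|\hat f(x_0)-f(x_0)|\le n\|K\|_\infty+\fB$, and the minimum in \eqref{eq:oracle} is at least $(n^{-1}\log2)^{q/2}$. It is therefore enough to treat large $n$. By \eqref{eq:p}, we may suppose that $p\ge\max(q,2)$ for every $h\in\Hn$.

\medskip\noindent\textbf{Step 1. A deterministic comparison.}
Let
\[
T=\max_{h\in\Hn}\big\{|\hat f_h-\E\hat f_h|-\hM(h)\big\}_+.
\]
Since $\E\hat f_\eta=K_\eta\star f(x_0)$, for $\eta\le h$ in $\Hn$ we have
\[
|\hat f_\eta-f(x_0)|\le B(h)+T+\hM(\eta).
\]
The terms with $\eta\ge h$ in $A(h)$ vanish, so $A(h)\le2B(h)+2T$. Next, the definition of $A$ gives $|\hat f_h-\hat f_\eta|\le Q(h)+Q(\eta)$ for $\eta\le h$, and hence for all pairs by symmetry. Thus $|\hat f_{\hat h}-\hat f_h|\le2Q(h)$, and for every $h\in\Hn$,
\begin{equation}\label{eq:path}
|\hat f(x_0)-f(x_0)|\le2Q(h)+|\hat f_h-f(x_0)|\le5B(h)+5T+3\hM(h).
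\end{equation}

\medskip\noindent\textbf{Step 2. One moment for each bandwidth.}
Put $\tau=(nh^*)^{-1/2}$ and
\[
M_h=\frac{\sqrt{2qLv_K}}{nh},\qquad
Z_h=\frac{|S_K|}{\sqrt{2qLv_K}}+\frac{|S_{K^2}|}{v_K}.
\]
The definitions in \eqref{eq:v} give the identities
\[
\hat f_h-\E\hat f_h=M_h\frac{S_K}{\sqrt{2qLv_K}},\qquad
\hM(h)^2+\tau^2=M_h^2\bigg(1+\frac{S_{K^2}}{v_K}\bigg).
\]
As $|\sqrt{1+x}-1|\le|x|$ for $x\ge-1$, the second one implies
\[
M_h\big(1-|S_{K^2}|/v_K\big)-\tau\le\hM(h)\le M_h\big(1+|S_{K^2}|/v_K\big).
\]
Consequently,
\begin{equation}\label{eq:Z}
\hM(h)\le M_h(1+Z_h),\qquad
|\hat f_h-\E\hat f_h|-\hM(h)\le\tau+M_h(Z_h-1).
\end{equation}
By Lemma~\ref{lem:kernel}, \eqref{eq:p} and \eqref{eq:vsize}, and because $nh\ge e^{\sqrt{\log n}}$, for $n$ large we have
\begin{equation}\label{eq:key}
\|Z_h\|_p\le e^{-1/2}+o(1)+\frac{C\log n}{\sqrt{nh}}\le e^{-1/3}.
\end{equation}

\medskip\noindent\textbf{Step 3. Summation over the grid.}
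By \eqref{eq:vsize}, $M_h^2\le CL/(nh)$. Since $q\le p$, \eqref{eq:Z} and \eqref{eq:key} give
\[
\E\hM(h)^q\le(2M_h)^q\le C\big(L/(nh)\big)^{q/2}.
\]
Moreover $\{z-1\}_+^q\le z^p$ for $z\ge0$, so \eqref{eq:key} and \eqref{eq:p} give $\E\{Z_h-1\}_+^q\le e^{-p/3}\le2h^{2q/3}$. Using \eqref{eq:Z} again and writing $h=2^{-k}$, we get
\[
\E T^q\le C\tau^q+C\sum_{h\in\Hn}M_h^q\,h^{2q/3}
\le C\tau^q+Cn^{-q/2}\sum_{k\ge1}k^{q/2}2^{-kq/6}\le C\tau^q.
\]
Finally, $\tau^2\le CL/(nh)$ for every $h\in\Hn$. Taking $q$th moments in \eqref{eq:path} and minimizing over $h$ proves \eqref{eq:oracle}.\qed

\subsection{Proof of Theorem~\ref{thm:2}}

Taylor's formula and Assumption~\ref{ass:k2} give $B(h)\le\fL h^s\int|K|$. Let $h_0=(n^{-1}\log n)^{1/(2s+1)}$. For $n$ beyond a threshold depending on $s$ and $q$, the power of two in $(h_0/2,h_0]$ belongs to $\Hn$. At this bandwidth, both terms in \eqref{eq:oracle} are at most a constant times $h_0^{sq}$. For the remaining $n$, use the bound $n\|K\|_\infty+\fB$ on the error.\qed

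\appendix

\section{Proof of Lemma~\ref{lem:count}}

Call $(i_1,\dots,i_k)\in\{1,\dots,n\}^k$ a \emph{cluster} if, once it is sorted, all its consecutive differences are less than $r$. Let $w_k$ be the sum of $|\E Y_{i_1}\cdots Y_{i_k}|$ over the clusters of length $k$. There are at most $k!\,nr^{k-1}$ of them: choose the smallest entry, the differences and the order. For $k\ge2$, each term is at most $\E|Y_{i_1}Y_{i_2}|\le\E Y_1^2\le v/n$. Together with the centering and (ii), this gives
\begin{equation}\label{eq:w}
w_1=0,\qquad w_2\le v,\qquad w_k\le k!\,v\,r^{k-1}\quad(k\ge3).
\end{equation}

Sort an arbitrary tuple $(i_1,\dots,i_p)$ and cut it at every consecutive difference of at least $r$. This defines a partition $\pi$ of the positions $\{1,\dots,p\}$ such that $(i_j)_{j\in I}$ is a cluster for each $I\in\pi$. Split off these clusters one at a time, from left to right, using (i). All products of the $Y_i$ are bounded by $1$, so
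\[
|\E Y_{i_1}\cdots Y_{i_p}|\le p\varepsilon+\prod_{I\in\pi}\Big|\E\prod_{j\in I}Y_{i_j}\Big|.
\]
Sum over all tuples and, for each $\pi$, drop the requirement that different clusters be far apart. We obtain $\E(Y_1+\dots+Y_n)^p\le pn^p\varepsilon+W$, where
\[
W=\sum_\pi\prod_{I\in\pi}w_{|I|}
=p!\sum_{N\ge1}\frac1{N!}\sum_{\substack{k_1+\dots+k_N=p\\k_1,\dots,k_N\ge1}}\ \prod_{j=1}^N\frac{w_{k_j}}{k_j!}.
\]
The second expression comes from listing the $N$ blocks of $\pi$ in all $N!$ orders. It shows that $W/p!$ is the coefficient of $t^p$ in $\exp(\sum_{k=1}^pw_kt^k/k!)$, a series with nonnegative coefficients. Hence, by \eqref{eq:w}, for $0<t\le1/(2r)$,
\[
W\le p!\,t^{-p}\exp\bigg(\frac{vt^2}2+v\sum_{k\ge3}r^{k-1}t^k\bigg)
\le p!\,t^{-p}\exp\bigg(\frac{vt^2}2+2vr^2t^3\bigg).
\]
Take $t=\sqrt{p/v}$. The condition $v\ge4p^3r^4$ says that $2pr^2t\le1$. So $t\le1/(2r)$, and the last exponent is $p/2+2pr^2t\le p/2+1$. This gives $W\le e\,p!\,(ev/p)^{p/2}$.\qed

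\section{Proof of Lemma~\ref{lem:kernel}}

Write $g=g_\varphi$ and $\beta=2\|\varphi\|_\infty$, and let $n$ be large. We apply Lemma~\ref{lem:count} with
\[
Y_i=\frac{g(X_i)-\E g(X_1)}\beta,\qquad v=\frac{v_\varphi}{\beta^2},\qquad r=\big\lceil(\log n)^{3/\rb}\big\rceil.
\]
The condition $v\ge4p^3r^4$ holds, because $v_\varphi\ge\delta_ne^{\sqrt{\log n}}$ grows faster than any power of $\log n$.

\medskip\noindent\textbf{Condition (i).}
The function $(x_1,\dots,x_u)\mapsto\prod_{j=1}^u(g(x_j)/\beta)$ belongs to $\GG_u$, is bounded by $1$, and has Lipschitz constant at most $C/h$, whatever $u$. Let $i_1\le\dots\le i_k$ with $i_{u+1}-i_u\ge d\ge1$. Expanding the centered factors writes the covariance in (i) as a combination, with coefficients in $[-1,1]$, of at most $2^k$ covariances of such functions; empty products contribute zero. Each of them has $\Psi\le Ck^2h^{-2}$, so Assumption~\ref{ass:rho} yields
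\begin{equation}\label{eq:gap}
|\Cov(Y_{i_1}\cdots Y_{i_u},\,Y_{i_{u+1}}\cdots Y_{i_k})|\le Ck^22^kh^{-2}e^{-\ra d^\rb}.
\end{equation}
Take $d=r$, and recall that $k\le p\le2q\log n$ and $h\ge1/n$. Then (i) holds with an $\varepsilon$ such that
\[
pn^p\varepsilon\le\exp\big(C(\log n)^2-\ra(\log n)^3\big)\le1.
\]

\medskip\noindent\textbf{Condition (ii).}
Let $d=|i-j|\ge1$. Since $\int|g|\le Ch$, Assumptions~\ref{ass:f} and~\ref{ass:cov} give $|\E Y_iY_j|\le Ch^2$. When $\ra d^\rb\ge8L$, inequality \eqref{eq:gap} with $k=2$ improves this to $Ch^2e^{-\ra d^\rb/2}$, which is summable in $d$. Therefore
\[
\beta^2\sum_{i,j=1}^n|\E Y_iY_j|\le n\E g^2(X_1)+Cnh^2L^{1/\rb}.
\]
If $h\le1/\log n$, the last term is at most $nh\delta_n$, because $ChL^{1/\rb}\le\sqrt h\le\delta_n$. If $h>1/\log n$, it is at most $nh^2/(2qLh^*)$, because $L\le\log\log n$ while $1/h^*=(\log n)^{1/q}$. In both cases the right-hand side is at most $v_\varphi$, which proves (ii).

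\medskip\noindent\textbf{Conclusion.}
As $p$ is even, Lemma~\ref{lem:count} gives
\[
\|S_\varphi\|_p\le(e\,p!)^{1/p}\sqrt{ev_\varphi/p}+\beta.
\]
Both $p$ and $v_\varphi$ tend to infinity uniformly over $\Hn$, and $(e\,p!)^{1/p}\sim p/e$. The lemma follows.\qed

\end{document}
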